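# A short proof of the existence of the balancing stratification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibáñez Núñez proved that a noetherian algebraic stack with affine diagonal, a good moduli space and a norm on graded points has a canonical sequential stratification, the balancing stratification. We give a shorter proof in the same generality, including mixed characteristic. We also construct the underlying Θ-stratifications and the good moduli spaces of their centres. There are two observations. Étale locally on the moduli space, every norm is a multiple of the standard norm of $\mathrm{GL}_N$. For the standard norm, the Harder–Narasimhan flag is the value of a covariant.

## 1. Statements and previous work

### 1.1. Θ-strata

We follow [IN] and write $Y/G$ for a quotient stack. Put $\Theta=\mathbb A^1/\mathbb G_m$, $\operatorname{Grad}(\mathcal X)=\underline{\operatorname{Hom}}(\mathbf B\mathbb G_m,\mathcal X)$ and $\operatorname{Filt}(\mathcal X)=\underline{\operatorname{Hom}}(\Theta,\mathcal X)$. Inverting the power maps gives stacks $\operatorname{Grad}_{\mathbb Q}(\mathcal X)$ and $\operatorname{Filt}_{\mathbb Q}(\mathcal X)$, on which $\mathbb Q_{>0}$ acts by scaling. A filtration $\lambda$ has an underlying point $\operatorname{ev}\lambda=\lambda(1)$ and an associated graded point $\operatorname{gr}\lambda$. Split filtrations give a section $\sigma$ of $\operatorname{gr}$.

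A *norm* is a locally constant function $q\colon|\operatorname{Grad}(\mathcal X)|\to\mathbb Q_{\ge0}$ such that, for every field-valued point $x$ and every homomorphism $\mathbb G_m^n\to\operatorname{Aut}(x)$ with finite kernel, the induced function on $\mathbb Z^n$ is a positive definite quadratic form. Norms pull back along representable morphisms. We call $\mathcal X$ *normed good* if it is noetherian, has affine diagonal, has a good moduli space $\pi\colon\mathcal X\to X$, and is equipped with a norm $q$.

Let $\mathcal X$ be normed good, let $\mathcal Y\to\mathcal X$ be representable and projective, and let $\mathcal L$ be a relatively ample line bundle. For a graded point $\lambda$ of $\mathcal Y$, let $\ell(\lambda)$ be its weight on the fibre of $\mathcal L^{-1}$. Extend $\ell$ and $q$ to rational graded points by homogeneity, and to filtrations through $\operatorname{gr}$. Put
$$M(y)=\sup\{\ell(\lambda)/\sqrt{q(\lambda)}\;:\;\operatorname{ev}\lambda=y\},$$
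where the ratio is $0$ for the trivial filtration. Let $\mathcal S_0\subset|\operatorname{Filt}_{\mathbb Q}(\mathcal Y)|$ consist of the trivial filtrations of points with $M=0$. For $c\in\mathbb Q_{>0}$, put
$$\mathcal S_c=\{\lambda:\ \ell(\lambda)=1,\ q(\lambda)=1/c,\ M(\operatorname{ev}\lambda)^2=c\}.$$

**Theorem A** ([IN, Theorem 1.2.3], building on [HL]). *The function $M^2$ takes finitely many values, all rational. For every $c\in\mathbb Q_{\ge0}$:*

1. *The subsets $\mathcal Y_{\le c}=\{M^2\le c\}$ and $\mathcal S_c$ are open, and so define open substacks.*
2. *The map $\operatorname{ev}\colon\mathcal S_c\to\mathcal Y_{\le c}$ is a closed immersion with image $\{M^2=c\}$.*
3. *We have $\mathcal S_c=\operatorname{gr}^{-1}(\mathcal Z_c)$, where $\mathcal Z_c=\sigma^{-1}(\mathcal S_c)$.*
4. *The stack $\mathcal Z_c$ is representable over $\mathcal X$ and is normed good for the pulled back norm.*

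In particular, $(\mathcal S_c)$ is a Θ-stratification whose centres $\mathcal Z_c$ have good moduli spaces.

### 1.2. The main theorem

A *sequential filtration* is an eventually trivial sequence $(\lambda_0,\lambda_1,\dots)$, where $\lambda_0$ is a rational filtration in $\mathcal X$, $\lambda_1$ is a rational filtration of $\operatorname{gr}\lambda_0$ in $\operatorname{Grad}_{\mathbb Q}(\mathcal X)$, and so on. These form a stack $\operatorname{Filt}_{\mathbb Q^\infty}(\mathcal X)$, the increasing union of the corresponding iterated fibre products. Separating the first term gives
$$\operatorname{Filt}_{\mathbb Q^\infty}(\mathcal X)=\operatorname{Filt}_{\mathbb Q}(\mathcal X)\times_{\operatorname{Grad}_{\mathbb Q}(\mathcal X)}\operatorname{Filt}_{\mathbb Q^\infty}(\operatorname{Grad}_{\mathbb Q}(\mathcal X)).\tag{1}$$

A *sequential stratum* is a locally closed substack of $\mathcal X$ with a lift to $\operatorname{Filt}_{\mathbb Q^\infty}(\mathcal X)$. The lift is automatically an immersion, since $\operatorname{ev}$ is representable and separated. A *sequential stratification* is a family $(\mathcal S_\alpha)$ of sequential strata, indexed by an ordered set, which partitions $|\mathcal X|$ and for which every $\bigcup_{\alpha'\le\alpha}|\mathcal S_{\alpha'}|$ is open.

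Let $\Gamma$ be the lexicographically ordered set of sequences $((d_0,c_0),\dots,(d_n,c_n))$, where the $d_i$ are integers with $d_0\ge\dots\ge d_n\ge n$, where $c_0,\dots,c_{n-1}\in\mathbb Q_{>0}$, and where $c_n=\infty$.

For a nonempty normed good stack $\mathcal X$ we use the following notation.

- $d=d(\mathcal X)$ is the maximal dimension of a stabiliser.
- $\mathcal X^{\max}$ is the locus where it is attained, with the closed substack structure of [ER, Appendix C].
- $\mathcal U=\mathcal X\setminus\pi^{-1}\pi(\mathcal X^{\max})$.
- $\mathcal Y$ is the blow-up of $\mathcal X$ along $\mathcal X^{\max}$, with exceptional divisor $\mathcal E$. The stacks $\mathcal S_c$ and $\mathcal Z_c$ are those of Theorem A for $\mathcal L=\mathcal O(-\mathcal E)$.
- $z(\mathcal X)$ is the largest $n$ such that some union of components of $\underline{\operatorname{Hom}}(\mathbf B\mathbb G_m^n,\mathcal X)$, parametrising homomorphisms with finite kernel, maps isomorphically onto $\mathcal X$.

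If $\mathcal T$ is a sequential stratum of $\mathcal Z_c$, then $(\mathcal S_c\times_{\mathcal Z_c}\mathcal T)\setminus\mathcal E$ is locally closed in $\mathcal Y\setminus\mathcal E=\mathcal X\setminus\mathcal X^{\max}$. By (1) it lifts to $\operatorname{Filt}_{\mathbb Q^\infty}(\mathcal Y)$, and hence to $\operatorname{Filt}_{\mathbb Q^\infty}(\mathcal X)$. So it is a sequential stratum of $\mathcal X$.

**Theorem B** ([IN, Theorems 1.3.1 and 3.5.2]). *There is a unique way to assign to every normed good stack $\mathcal X$ a sequential stratification $(\mathcal S^{\mathcal X}_\alpha)_{\alpha\in\Gamma}$ so that, for nonempty $\mathcal X$:*

1. *$\mathcal S^{\mathcal X}_{(d,\infty)}=\mathcal X^{\max}$, with the trivial filtration;*
2. *$\mathcal S^{\mathcal X}_\alpha=\mathcal S^{\mathcal U}_\alpha$ whenever $\alpha$ has $d_0<d$;*
3. *$\mathcal S^{\mathcal X}_{((d,c),\alpha)}=(\mathcal S_c\times_{\mathcal Z_c}\mathcal S^{\mathcal Z_c}_\alpha)\setminus\mathcal E$ whenever $c\in\mathbb Q_{>0}$ and $((d,c),\alpha)\in\Gamma$.*

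*Moreover, the index of every nonempty stratum satisfies $d_0\le d(\mathcal X)$ and $d_i\ge i+z(\mathcal X)$ for all $i$.*

### 1.3. Previous work and what is new

Kirwan [K2] constructed the stratification for reductive group actions on smooth complex projective varieties. Haiden, Katzarkov, Kontsevich and Pandit [HKKP] constructed related filtrations for modular lattices. Theorem B is due to Ibáñez Núñez, and his is the only proof known to me. The recent application to geometric flows in [La] follows his construction. The underlying general theory is surveyed in [AH].

Nearly all of the difficulty lies in Theorem A, which is needed even to state Theorem B. The proof in [IN] has four stages.

1. Θ-monotonicity, Harder–Narasimhan boundedness and [HL, Theorem 5.2.3] give a weak Θ-stratification.
2. Separate arguments in characteristics $0$ and $p$ show that the strata are immersed.
3. A Linear Recognition Theorem, quoted from separate work, identifies each centre with the semistable locus of a linear form. That form need not come from a line bundle.
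4. Θ- and S-monotonicity, [HL, Theorem 5.5.8] and the existence theorem of [AHH] give a good moduli space for that locus.

The contribution of this paper is a proof that needs none of these general theorems, and does not assume Kempf's optimality theorem or the classical instability stratification. It has two steps that I have not found in the literature.

- **Proposition 2** makes the norm standard, étale locally. The linear forms in stage 3 then become characters.
- **Proposition 3** uses exactness of invariants to lift a covariant from a symmetric power to a tensor power. This one proposition gives the recognition criterion, the scheme-theoretic uniqueness of the Harder–Narasimhan filtration, and the moduli spaces of the centres, in all characteristics at once.

Other ingredients have known sources. State polyhedra and the equivalence of (a), (b) and (d) in Proposition 3 are classical over a field [Ke, He, K1, Ne, RR]. Mapping unstable vectors to highest weight vectors goes back to Bogomolov [Bo]. The product with a flag variety is the shifting trick, as in Mumford's appendix to [Ne]. The final induction on central tori is Ibáñez Núñez's, with a shorter argument for lifting the tori to the blow-up.

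Theorem 2.6.3 of [IN] also treats non-projective proper morphisms, and the properness and projectivity of the moduli spaces. These supplements are not part of Theorems A and B, and we neither use nor reprove them.

## 2. Background

Besides textbook facts on algebraic groups and stacks, we use the following. None of them involves a norm or a stratification.

**(F1) Good moduli spaces** [A, §4, Theorem 6.6, Proposition 9.1]. Good moduli spaces are stable under base change, and the property is étale local on the target. They are surjective and universally closed, and each fibre has a unique closed point. For a noetherian stack, $X$ is noetherian, $\pi_*$ preserves coherence, and $\pi$ is universal for maps to algebraic spaces.

**(F2) Local structure** [AHR1, Theorem A.1], [AHR2, Theorem 6.1]. If $\mathcal X$ is noetherian with affine diagonal, a good moduli space $\mathcal X\to X$ is of finite type. Étale locally on $X$ it has the form $\operatorname{Spec}A/\mathrm{GL}_n\to\operatorname{Spec}A^{\mathrm{GL}_n}$.

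**(F3) Mapping stacks** [AHR2, Theorem 6.22], [HL, 1.1.13, 1.3.11, 1.3.17, 1.4.7]. Consider algebraic stacks that are locally of finite type and have affine diagonal over a noetherian algebraic space. The constructions $\operatorname{Grad}$ and $\operatorname{Filt}$, and their rational versions, preserve this class and commute with change of the base algebraic space. The map $\operatorname{ev}$ is representable and separated. For a quotient by $G=\mathrm{GL}_N$,
$$\operatorname{Filt}_{\mathbb Q}(Y/G)=\bigsqcup_\beta\operatorname{Att}_\beta(Y)/P_\beta,\qquad\operatorname{Grad}_{\mathbb Q}(Y/G)=\bigsqcup_\beta\operatorname{Fix}_\beta(Y)/L_\beta.$$
Here $\beta=(\beta_1\ge\dots\ge\beta_N)\in\mathbb Q^N$ runs over the dominant rational cocharacters. The groups $P_\beta\supset L_\beta$ are the corresponding block upper triangular and block diagonal subgroups. The schemes $\operatorname{Att}_\beta$ and $\operatorname{Fix}_\beta$ are the attractor and fixed locus, and $\operatorname{gr}$ is the limit as $t\to0$.

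**(F4) Hilbert–Mumford criterion** [Ke, Theorem 1.4]. Let $\mathrm{GL}_N$ act on an affine scheme of finite type over an algebraically closed field. If the orbit closure of $v$ meets a closed invariant subset, then $\lim_{t\to0}\mu(t)v$ exists and lies in that subset for some cocharacter $\mu$.

**(F5) Nagata's theorem** [DG, IV, §3]. Let $H$ be a linearly reductive algebraic group over a separably closed field. Then $H^\circ$ is reductive in characteristic $0$ and diagonalisable in characteristic $p$.

Recall also that $G/P_\beta$ is projective over $\mathbb Z$. The scheme $G/L_\beta$ is affine, since it parametrises orthogonal idempotent matrices of given ranks with sum $1$.

## 3. Every norm is locally standard

For a vector bundle $V$ on a stack, let $q_V(\lambda)$ be the sum of the squares of the weights of $\lambda$ on $V$, counted with multiplicity. This is additive in $V$. On a quotient by $\mathrm{GL}_N$, the tautological bundle gives the *standard norm* $|\lambda|^2=\sum\lambda_i^2$.

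**Lemma 1.** *Let $H$ be linearly reductive over a separably closed field, and let $q$ be a norm on $\mathbf BH$. Then $mq=q_V$ for some integer $m>0$ and some representation $V$ of $H$.*

*Proof.* It suffices to compare the forms on a maximal torus. By (F5), its rational cocharacter space is the direct sum of a central part and the coroot spaces of the simple factors $\mathfrak h_i$ of $\operatorname{Lie}H^\circ$. In characteristic $p$ there are no simple factors.

Since $q$ is invariant under the Weyl group, these summands are orthogonal, and $q$ is a multiple of the Killing form on each coroot space. Diagonalising $q$ on the central part gives
$$q=\sum a_i\,q_{\mathfrak h_i}+\sum b_j\,q_{\chi_j},$$
where $a_i,b_j\in\mathbb Q_{>0}$ and the $\chi_j$ are characters of $H^\circ$. Clearing denominators gives a representation $V^\circ$ of $H^\circ$ such that $q_{V^\circ}$ is a positive integer multiple of $q$.

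Put $V=\operatorname{Ind}_{H^\circ}^HV^\circ$. Over the algebraic closure, its restriction to $H^\circ$ is a sum of $|H/H^\circ|$ conjugates of $V^\circ$. Since $q$ is invariant under conjugation, $q_V=|H/H^\circ|\,q_{V^\circ}$. ∎

**Proposition 2.** *Let $\mathcal X$ be normed good. Étale locally on $X$, there is a presentation $\mathcal X=\operatorname{Spec}A/\mathrm{GL}_N$ whose standard norm is a positive integer multiple of $q$.*

*Proof.* By (F2), we may assume that $X=\operatorname{Spec}B$ and that some vector bundle $V_0$ of rank $n$ defines an affine morphism $\mathcal X\to\mathbf B\mathrm{GL}_n$. Fix a point of $X$, with strict henselisation $B^{\rm sh}$ and separably closed residue field $k$.

*Step 1: the closed point.* The reduced substack at the closed point of $\mathcal X_k$ is a gerbe over a field [Ry, Theorem B.2]. By exactness of $\pi_*$, that field is a quotient of $\Gamma(\mathcal X_k,\mathcal O)=k$, so it is $k$. Gerbes are smooth, so this one has a $k$-point and equals $\mathbf BH$ for some $H$. Again by exactness, $H$ is linearly reductive.

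For a large integer $a$, the function $aq-q_{V_0}$ is a norm on $\mathbf BH$. Lemma 1 gives $m>0$ and a representation $V_1$ with
$$maq=q_{V_0^{\oplus m}\oplus V_1}\quad\text{on }\mathbf BH.\tag{2}$$

*Step 2: extending $V_1$.* (More general extension results appear in [AHR2].) The representation $V_0|_{\mathbf BH}$ is faithful and $H$ is linearly reductive. So $V_1$ is a direct summand of $V'|_{\mathbf BH}$, where $V'$ is a finite sum of bundles $V_0^{\otimes i}\otimes(V_0^\vee)^{\otimes j}$.

The $B$-algebra $\operatorname{End}(V')$ is finite, and by exactness $\operatorname{End}(V')\otimes_BB^{\rm sh}$ surjects onto $\operatorname{End}(V'|_{\mathbf BH})$. Lift the projector onto $V_1$ to an element $\epsilon$. The finite commutative algebra $B^{\rm sh}[\epsilon]$ is a product of local rings, so it contains an idempotent lifting the projector. This idempotent is defined over an étale neighbourhood, by which we replace $X$. Its image is a vector bundle extending $V_1$, of constant rank after shrinking $X$. Put $V=V_0^{\oplus m}\oplus V_1$ and $N=\operatorname{rk}V$.

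*Step 3: the presentation.* The map defined by $V$ factors as
$$\mathcal X\to\mathbf B\mathrm{GL}_n\times\mathbf B\mathrm{GL}_{N-n}\to\mathbf B\mathrm{GL}_N.$$
The first arrow is affine, because its first component is affine and $\mathbf B\mathrm{GL}_{N-n}$ has affine diagonal. The second is affine because $\mathrm{GL}_N/(\mathrm{GL}_n\times\mathrm{GL}_{N-n})$ is. Hence $\mathcal X=\operatorname{Spec}A/\mathrm{GL}_N$, with standard norm $q_V$.

*Step 4: comparing the norms.* Let $D\subset|\mathcal X|$ be the set of points having a filtration on which $q_V\ne maq$. Both functions are locally constant. So, by (F3), the preimage of $D$ in $\operatorname{Spec}A$ is a union of sets $\mathrm{GL}_N\cdot K$, where $K$ is a connected component of some $\operatorname{Att}_\beta(\operatorname{Spec}A)$.

Each such set is closed, since $K$ is closed and $P_\beta$-stable. There are finitely many of them, since the attractor depends only on the signs of $\beta$ on the weights of finitely many generators of $A$. Thus $D$ is closed.

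Any filtration of a point of $\mathbf BH$ in $\mathcal X_k$ factors through the closed substack $\mathbf BH$. By (2), the preimage of $D$ in $\mathcal X_k$ therefore misses the unique closed point, so it is empty. Removing the closed set $\pi(D)$ from $X$ finishes the proof. ∎

## 4. Covariants

In this section $G=\mathrm{GL}_N$ over $\mathbb Z$, and $T$ is its diagonal torus. We identify characters and cocharacters of $T$ with $\mathbb Z^N$, using the standard inner product.

Let $B$ be a noetherian ring. Let $R=\bigoplus_{n\ge0}R_n$ be a finitely generated graded $B$-algebra, generated by $R_1$ over $R_0$, with a $B$-linear action of $G$ preserving the grading. We assume:

> **(E)** Taking $G$-invariants is exact on $G$-equivariant $R_0$-modules.

Then invariants commute with $-\otimes_Bk$ for every $B$-algebra $k$, as one sees from a free presentation of the $B$-module $k$.

Put $C=\operatorname{Spec}R$ and $Y=\operatorname{Proj}R$, and call $V(R_+)\subset C$ the zero section. Give $Y/G$ the line bundle $\mathcal O(1)$ and the standard norm. Below, $k$ is an algebraically closed field, and $v\in C(k)$ denotes a lift of a point $y\in Y(k)$.

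### 4.1. States

Say that $f\in R$ has weight $\chi$ if $f(tv)=\chi(t)f(v)$ identically on $T\times C$. Define
$$\Pi(v)=\{\chi/n:\ n>0\text{ and some }f\in R_n\text{ of weight }\chi\text{ has }f(v)\ne0\}.$$
For points of the zero section the same definition gives the empty set. Choose finitely many weight vectors $a_i\in R_0$ and $f_j\in R_1$ generating $R$ over $B$. Expanding in monomials shows that $\Pi(v)$ is the set of rational points of the polyhedron
$$\operatorname{conv}\{\operatorname{wt}f_j:f_j(v)\ne0\}+\operatorname{cone}\{\operatorname{wt}a_i:a_i(v)\ne0\}.$$
Only finitely many polyhedra occur. Their points nearest to $0$ form a finite set $\mathcal B$. These points are rational, being orthogonal projections of $0$ onto affine spans of faces.

For $\lambda\in\mathbb Q^N$, the limit of $\lambda(t)y$ exists exactly when the limit of its image in $\operatorname{Spec}R_0$ does. This happens exactly when $\langle\lambda,\cdot\rangle$ is bounded below on $\Pi(v)$. The resulting filtration has
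$$\ell=\min_{\chi\in\Pi(v)}\langle\lambda,\chi\rangle.\tag{3}$$

Fix $\beta\in\mathbb Q^N$. Combine $\beta$ with the scaling action on $C$ to define $t*v=t^{-|\beta|^2}\beta(t)v$, replacing $t$ by a power to clear denominators. An element $f\in R_n$ of weight $\chi$ has $*$-weight
$$\delta(f)=\langle\beta,\chi\rangle-n|\beta|^2.$$
Let $C_\beta^+\supset C_\beta^0$ be the attractor and fixed locus of $*$. They are cut out by the $f$ with $\delta(f)<0$ and $\delta(f)\neq0$, and are stable under $P_\beta$ and $L_\beta$, respectively. Let $Y_\beta^+\supset Y_\beta^0$ be the corresponding closed subschemes of $Y$. The limit map $v\mapsto v_0$ is an $L_\beta$-equivariant retraction $C^+_\beta\to C^0_\beta$. From the definitions,
$$v\in C_\beta^+\iff\langle\beta,\cdot\rangle\ge|\beta|^2\text{ on }\Pi(v),\tag{4}$$
and in that case $\Pi(v_0)=\Pi(v)\cap\{\langle\beta,\cdot\rangle=|\beta|^2\}$.

By (3), the supremum of $\ell/\sqrt q$ over the filtrations of $y$ defined over $k$ is $\max_{g\in G(k)}\operatorname{dist}(0,\Pi(gv))$. By (4), this number is at least $s$ exactly when $y$ lies in the image of
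$$G\times^{P_\beta}Y_\beta^+=\{(gP_\beta,y):g^{-1}y\in Y_\beta^+\}\subset G/P_\beta\times Y$$
for some $\beta\in\mathcal B$ with $|\beta|\ge s$. These finitely many schemes are proper over $Y$. So the condition is closed, and is unaffected by enlarging $k$. We conclude that
$$M(y)=\max_{g\in G(k)}\operatorname{dist}(0,\Pi(gv)),\tag{5}$$
that $M^2$ takes finitely many values, all rational, and that $Y_{\le c}=\{M^2\le c\}$ is open.

### 4.2. The key proposition

Let $\beta$ be dominant, and write $P=P_\beta$ and $L=L_\beta$. For an integer $e>0$ with $e\beta\in\mathbb Z^N$, put
$$W_e=\bigotimes_{i=1}^N\big(\textstyle\bigwedge^i\mathbb Z^N\big)^{\otimes e(\beta_i-\beta_{i+1})},\qquad\beta_{N+1}=0.$$
Only the determinant can have a negative exponent. Note that $W_{ej}=W_e^{\otimes j}$. Let $w\in W_e$ be the tensor product of the vectors $b_1\wedge\dots\wedge b_i$, where $(b_i)$ is the standard basis. We use three standard properties.

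- **(W1)** The group $L$ acts on $w$ through the character $e\beta$. Every other standard basis vector of $W_e$ has a weight $\chi$ with $\langle\beta,\chi\rangle<e|\beta|^2$.
- **(W2)** Every weight $\chi$ of $W_e$ lies in the convex hull of the permutations of $e\beta$. So $|\chi|\le e|\beta|$, with equality only for those permutations.
- **(W3)** The Plücker–Segre map $G/P\to\mathbb P(W_e)$, $gP\mapsto[gw]$, is a closed immersion over $\mathbb Z$.

A *covariant* is an element $F\in(R_e\otimes W_e)^G$, for some $e$ as above. Equivalently, it is an equivariant morphism $F\colon C\to W_e$ that is homogeneous of degree $e$. Its coordinate along a basis vector of weight $\chi$ has weight $\chi$. By (W1), its $w$-coordinate has $\delta=0$ and all its other coordinates have $\delta<0$. Hence, for points with values in any scheme,
$$v\in C_\beta^+\ \Longrightarrow\ F(v)=F(v_0)\text{ is a multiple of }w.\tag{6}$$

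Let $\bar R=\mathcal O(C^0_\beta)$. Let $Q_n\subset\bar R_n$ consist of the $f$ with $f(lv)=(n\beta)(l)f(v)$ identically on $L\times C_\beta^0$, where $Q_n=0$ if $n\beta\notin\mathbb Z^N$. Then $Q=\bigoplus Q_n$ is a graded subring of $\bar R$.

**Proposition 3.** *For $y\in Y_\beta^+(k)$, the following are equivalent.*

- *(a) $M(y)\le|\beta|$.*
- *(b) $\beta\in\Pi(lv_0)$ for all $l\in L(k)$.*
- *(c) $F(v_0)\ne0$ for some covariant $F$.*
- *(d) $f(v_0)\ne0$ for some $f\in Q_n$ with $n>0$.*

*Proof.* (a)⇒(b). By (4), $\Pi(lv)$ lies in the set $\langle\beta,\cdot\rangle\ge|\beta|^2$. By (5), it has a point of length at most $|\beta|$. That point must be $\beta$, and so $\beta\in\Pi(lv_0)$.

(c)⇒(a). For every $g\in G(k)$ we have $F(gv)=gF(v_0)\ne0$ by (6). So $\Pi(gv)$ contains $\chi/e$ for some weight $\chi$ of $W_e$. Apply (W2) and (5).

(c)⇒(d). By (6), $F=f\cdot w$ on $C_\beta^0$, and $f\in Q_e$ by (W1).

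(d)⇒(b). We have $f(lv_0)\ne0$, and $f$ lifts to an element of $R_n$ of weight $n\beta$.

(b)⇒(c). Fix $e$ and put $W=W_e$. Let $w^*\in W^\vee$ be the basis vector dual to $w$. Its line is stable under the opposite parabolic $P^-=P_{-\beta}$. Evaluation at $(v_0,w^*)$ defines a $k$-point $v'$ of the spectrum of the finitely generated algebra
$$R'=\bigoplus_{j\ge0}R_{ej}\otimes\operatorname{Sym}^jW.$$

We claim that the orbit closure $O$ of $v'$ in $\operatorname{Spec}(R'\otimes_Bk)$ misses the zero section. Otherwise, by (F4), some cocharacter $\mu$ takes $v'$ to the zero section in the limit. So does every conjugate of $\mu$ under its own parabolic subgroup. Any two flags have a common adapted basis, so that parabolic shares a maximal torus with $P^-$. This torus is $p^{-1}Tp$ for some $p\in P^-(k)$, and we may take $\mu$ inside it. It follows that every $T$-invariant element of $R'_+$ vanishes at $pv'$.

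Let $l=\lim_{t\to\infty}\beta(t)p\beta(t)^{-1}\in L(k)$. By (b), some $f\in R_n$ of weight $n\beta$, with $n>0$, has $f(lv_0)\ne0$. Replacing $f$ by a power, assume that $n=ej$. The function $f$ is invariant under $*$, and
$$t*(pv_0)=\beta(t)p\beta(t)^{-1}v_0\longrightarrow lv_0\qquad(t\to\infty).$$
Hence $f(pv_0)\neq0$. Also, $pw^*$ is a nonzero multiple of $w^*$. As a function on $W^\vee$, the vector $w$ has weight $-e\beta$. So $f\otimes w^j$ is a $T$-invariant element of $R'_+$ that does not vanish at $pv'$. This contradiction proves the claim.

By the claim, $R'_+\otimes_Bk\to\mathcal O(O)$ is surjective. By (E), the function $1$ lifts to $(R'_+)^G\otimes_Bk$. Hence some
$$\Phi\in(R_{ej}\otimes\operatorname{Sym}^jW)^G,\qquad j>0,$$
does not vanish at $v'$. By (E) again, $\Phi$ lifts to
$$F\in(R_{ej}\otimes W^{\otimes j})^G.$$
This is a covariant, and $(w^*)^{\otimes j}(F(v_0))=\Phi(v')\ne0$. ∎

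## 5. Proof of Theorem A

### 5.1. The local case

We first treat $\mathcal Y=Y/G$ and $\mathcal X=\operatorname{Spec}R_0/G$ as in Section 4. The assertions about $M$ and $\mathcal Y_{\le c}$ were proved in 4.1. For $c>0$, we replace $\mathcal S_c$ by its image under scaling by $c$, which affects none of the assertions. Then, for all $c\ge0$,
$$\mathcal S_c=\{\lambda:\ \ell(\lambda)=q(\lambda)=c,\ M(\operatorname{ev}\lambda)^2\le c\}.$$

*Strata and centres.* Let $\beta$ be dominant with $|\beta|^2=c$. The open and closed part of $\operatorname{Fix}_\beta(Y)$ where $\ell=c$ is covered by the $T$-stable affine opens $D_+(f)$, for weight vectors $f\in R_1$ with $\delta(f)=0$. On $D_+(f)$, a function $h/f^n$ has $\beta$-weight $\delta(h)$. So this part of the fixed locus is $Y_\beta^0$. Its preimage in the attractor is the open subscheme of $Y_\beta^+$ where $v_0$ is off the zero section.

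Put
$$S_\beta=Y_\beta^+\cap Y_{\le c},\qquad Z_\beta=Y_\beta^0\cap Y_{\le c}.$$
Condition (b) of Proposition 3 depends only on $v_0$, and forces $v_0$ to be off the zero section. So $S_\beta$ is the preimage of $Z_\beta$ in $\operatorname{Att}_\beta(Y)$. By (F3),
$$\mathcal S_c=\bigsqcup_\beta S_\beta/P_\beta,\qquad\mathcal Z_c=\bigsqcup_\beta Z_\beta/L_\beta,$$
where $\beta$ runs over dominant vectors with $|\beta|^2=c$. This proves parts 1 and 3. The unions are finite, since (b) and (4) show that $\beta\in\mathcal B$ whenever $S_\beta\neq\varnothing$.

*The closed immersion.* The base change of $\operatorname{ev}\colon\mathcal S_c\to\mathcal Y_{\le c}$ to $Y_{\le c}$ is the proper map
$$\bigsqcup_\beta G\times^{P_\beta}S_\beta\longrightarrow Y_{\le c}.$$
Its image is $\{M^2=c\}$ by (4) and (5), since a permutation matrix makes the nearest point of $\Pi(gv)$ dominant. A proper monomorphism is a closed immersion, so it remains to show that the map is a monomorphism.

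First, distinct summands have disjoint images. Suppose $y\in S_\beta(k)$ and $gy\in S_{\beta'}(k)$. By (c) and (6), $\Pi(gv)$ contains $\chi/e$ for a weight $\chi$ of a representation $W_e$ attached to $\beta$. Then $|\chi/e|\le|\beta|=|\beta'|$ and $\langle\beta',\chi/e\rangle\ge|\beta'|^2$, so $\chi/e=\beta'$. By (W2), $\beta'$ is a permutation of $\beta$. Both are dominant, so they are equal.

Next, let $(g_1P_\beta,y)$ and $(g_2P_\beta,y)$ be points of one summand with values in an arbitrary scheme $U$. Working locally on $U$, we may assume that $g_i\in G(U)$ and that $y$ lifts to $v\in C(U)$. By (c), we may also assume that $F(v)$ vanishes nowhere, for some covariant $F$. By (6),
$$F(v)=g_iF(g_i^{-1}v)=u_i\,g_iw\qquad(i=1,2),$$
and the functions $u_i$ must be units. So $[g_1w]=[g_2w]$, and (W3) gives $g_1P_\beta=g_2P_\beta$. This proves part 2.

*The moduli space.* By (d), $Z_\beta$ is the union of the opens $D_+(f)\subset\operatorname{Proj}\bar R$ for homogeneous $f\in Q_+$. So there is a morphism $Z_\beta/L_\beta\to\operatorname{Proj}Q$. Over $D_+(f)$ it is
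$$\operatorname{Spec}\bar R_{(f)}/L_\beta\longrightarrow\operatorname{Spec}Q_{(f)}=\operatorname{Spec}(\bar R_{(f)})^{L_\beta}.$$
The source is affine over $\operatorname{Spec}R_0/G$, because $G/L_\beta$ is affine. By (E), its global sections functor is exact. Hence $\operatorname{Proj}Q$ is a good moduli space for $Z_\beta/L_\beta$. The description of $\mathcal Z_c$ also shows that $\mathcal Z_c\to\mathcal X$ is representable, separated and of finite type.

### 5.2. The general case

Replacing $q$ by a positive multiple, or $\mathcal L$ by a positive power, only reindexes and rescales the strata. So by Proposition 2, $X$ has a finite family of étale charts $\operatorname{Spec}B$, covering $X$, over which we are in the local case. Namely, take $R_0=A$ and let $R$ be the homogeneous coordinate ring for a very ample power of $\mathcal L$. Hypothesis (E) is the exactness of $\pi_*$.

By (F3), the function $M$ and the subsets $\mathcal S_c$ and $\mathcal Z_c$ are compatible with this base change. So the assertion on $M$ and parts 1–3 follow from the local case. Likewise, $\mathcal Z_c\to\mathcal X$ is representable, separated and of finite type. Therefore $\mathcal Z_c$ is noetherian, has affine diagonal, and inherits a norm.

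Finally, good moduli spaces are unique and commute with base change, so the local moduli spaces of $\mathcal Z_c$ carry a descent datum. Étale descent for algebraic spaces is effective. By (F1), the descended space is a good moduli space for $\mathcal Z_c$. ∎

*Remark.* Hypothesis (E) cannot be dropped. If $\mathrm{GL}_2$ acts on $\mathbb P^1$ through Frobenius in characteristic $p$, the map $G/P\to\mathbb P^1$ from the only stratum is Frobenius, which is not an immersion.

## 6. Proof of Theorem B

We use the notation of 1.2. Let $\mathcal I$ be the ideal of $\mathcal X^{\max}$.

**Lemma 4.** *Under the identification $\mathcal Y\setminus\mathcal E=\mathcal X\setminus\mathcal X^{\max}$, we have $\mathcal Y_{\le0}\setminus\mathcal E=\mathcal U$.*

*Proof.* Work in a chart from Proposition 2, with $R=\bigoplus I^n$, where $I\subset A$ corresponds to $\mathcal I$. By Proposition 3 with $\beta=0$, a point outside $\mathcal E$ has $M=0$ exactly when some element of some $(I^n)^G$, $n>0$, does not vanish there. Equivalently, its image in $X$ is outside $V(I^G)$. By exactness, $V(I^G)=\operatorname{Spec}(A/I)^G$. This is the good moduli space of $\mathcal X^{\max}$, so it equals $\pi(\mathcal X^{\max})$. ∎

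A *central torus of rank $n$* on $\mathcal X$ is a family of homomorphisms $\rho_x\colon\mathbb G_{m,U}^n\to\operatorname{Aut}(x)$, for all schemes $U$ and $x\in\mathcal X(U)$, that is compatible with base change and isomorphisms and has finite kernel at field-valued points. Compatibility with automorphisms makes each $\rho_x$ central. For nonempty $\mathcal X$, let $r(\mathcal X)$ be the largest rank of a central torus. A central torus is the same as a section of $\underline{\operatorname{Hom}}(\mathbf B\mathbb G_m^n,\mathcal X)\to\mathcal X$ with finite kernels, so
$$z(\mathcal X)\le r(\mathcal X)\le d(\mathcal X).$$

**Lemma 5.** *If $c>0$ and $\mathcal Z_c\neq\varnothing$, then $d(\mathcal Z_c)\le d(\mathcal X)$ and $r(\mathcal Z_c)\ge r(\mathcal X)+1$.*

*Proof.* The first inequality holds because $\mathcal Z_c\to\mathcal X$ is representable.

Let $\rho$ be a central torus of rank $n$ on $\mathcal X$. For a smooth chart $x\colon U\to\mathcal X$, the torus $\rho_x$ acts trivially on $\mathcal O_U$, and hence on its subsheaf $x^*\mathcal I$. Every point factors étale locally through such a chart, so $\rho_x$ acts trivially on $x^*\mathcal I$ for every $x$. A point $y$ of the blow-up above $x$ is determined by the quotient $x^*\mathcal I\to y^*\mathcal L$. Therefore $\rho_x$ lands in $\operatorname{Aut}(y)$ and acts trivially on $y^*\mathcal L$.

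Since $\mathcal Z_c$ is quasi-compact, scaling identifies it with an open substack of $\operatorname{Grad}(\mathcal Y)$. Its points are then pairs $(y,\lambda\colon\mathbb G_m\to\operatorname{Aut}(y))$, and $\operatorname{Aut}(y,\lambda)$ is the centraliser of $\lambda$. We obtain functorial homomorphisms
$$(\rho_x,\lambda)\colon\mathbb G_m^n\times\mathbb G_m\to\operatorname{Aut}(y,\lambda).$$
As $c>0$, the cocharacter $\lambda$ has nonzero weight on $y^*\mathcal L$, where $\rho_x$ acts trivially. So the kernels are finite, and this is a central torus of rank $n+1$. ∎

*Proof of Theorem B.* The empty stack has only empty strata. For nonempty $\mathcal X$ we induct on the nonnegative integer $d(\mathcal X)-r(\mathcal X)$. Along the way we prove that the index of every nonempty stratum satisfies
$$d_0\le d(\mathcal X),\qquad d_i\ge i+r(\mathcal X).\tag{7}$$
This implies the last assertion of the theorem.

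The stack $\mathcal U$ is normed good, being the preimage of an open subspace of $X$. If it is nonempty, then $d(\mathcal U)<d$ and $r(\mathcal U)\ge r(\mathcal X)$. Together with Theorem A and Lemma 5, this shows that $\mathcal U$ and the $\mathcal Z_c$ with $c>0$ are already stratified by induction. Conditions 1–3 therefore prescribe every stratum of $\mathcal X$ with $d_0\le d$.

By Theorem A and Lemma 4,
$$|\mathcal X|=|\mathcal U|\ \sqcup\ \bigsqcup_{c>0}|\mathcal S_c\setminus\mathcal E|\ \sqcup\ |\mathcal X^{\max}|.$$
Every nonempty stratum of $\mathcal U$ has $d_0<d$, so it occurs in condition 2. If $\mathcal S_\alpha^{\mathcal Z_c}$ is nonempty, then (7) for $\mathcal Z_c$ and Lemma 5 show that $((d,c),\alpha)$ lies in $\Gamma$ and satisfies (7) for $\mathcal X$. So that stratum occurs in condition 3.

The prescribed strata thus partition $|\mathcal X|$, and they all satisfy (7). The strata with $d_0>d$ must then be empty. This proves uniqueness and defines the family.

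It remains to check that the union of the strata of index at most $\gamma$ is open, for each $\gamma\in\Gamma$.

- If $\gamma\ge(d,\infty)$, the union is $\mathcal X$.
- If $\gamma$ has $d_0<d$, the union is open in $\mathcal U$ by induction.
- Otherwise $\gamma=((d,c),\alpha)$ with $c\in\mathbb Q_{>0}$. By induction, the union $K$ of the strata of $\mathcal Z_c$ of index greater than $\alpha$ is closed. The union in question is
$$\mathcal Y_{\le c}\setminus\big(\mathcal E\cup\operatorname{ev}(\operatorname{gr}^{-1}K)\big).$$
It is open because $\mathcal S_c\to\mathcal Y_{\le c}$ is a closed immersion. ∎

## References

- [A] J. Alper, *Good moduli spaces for Artin stacks*, Ann. Inst. Fourier 63 (2013), 2349–2402.
- [AH] J. Alper, D. Halpern-Leistner, *The intrinsic approach to moduli theory*, arXiv:2603.21412.
- [AHH] J. Alper, D. Halpern-Leistner, J. Heinloth, *Existence of moduli spaces for algebraic stacks*, Invent. Math. 234 (2023), 949–1038.
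- [AHR1] J. Alper, J. Hall, D. Rydh, *A Luna étale slice theorem for algebraic stacks*, Ann. of Math. 191 (2020), 675–738.
- [AHR2] J. Alper, J. Hall, D. Rydh, *The étale local structure of algebraic stacks*, arXiv:1912.06162.
- [Bo] F. Bogomolov, *Holomorphic tensors and vector bundles on projective varieties*, Math. USSR Izv. 13 (1979), 499–555.
- [DG] M. Demazure, P. Gabriel, *Groupes algébriques*, Masson, 1970.
- [ER] D. Edidin, D. Rydh, *Canonical reduction of stabilizers for Artin stacks with good moduli spaces*, Duke Math. J. 170 (2021), 827–880.
- [He] W. Hesselink, *Uniform instability in reductive groups*, J. Reine Angew. Math. 303/304 (1978), 74–96.
- [HKKP] F. Haiden, L. Katzarkov, M. Kontsevich, P. Pandit, *Semistability, modular lattices, and iterated logarithms*, J. Differential Geom. 123 (2023).
- [HL] D. Halpern-Leistner, *On the structure of instability in moduli theory*, arXiv:1411.0627.
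- [IN] A. Ibáñez Núñez, *Refined Harder–Narasimhan filtrations in moduli theory*, arXiv:2311.18050.
- [K1] F. Kirwan, *Cohomology of quotients in symplectic and algebraic geometry*, Princeton University Press, 1984.
- [K2] F. Kirwan, *Refinements of the Morse stratification of the normsquare of the moment map*, Progr. Math. 232 (2005), 327–362.
- [Ke] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978), 299–316.
- [La] S. T. Lam, *Semistability and asymptotics of geometric flows*, arXiv:2606.09235.
- [Ne] L. Ness, *A stratification of the null cone via the moment map*, with an appendix by D. Mumford, Amer. J. Math. 106 (1984), 1281–1329.
- [RR] S. Ramanan, A. Ramanathan, *Some remarks on the instability flag*, Tohoku Math. J. 36 (1984), 269–291.
- [Ry] D. Rydh, *Étale dévissage, descent and pushouts of stacks*, J. Algebra 331 (2011), 194–223.
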